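\documentclass[11pt]{amsart}
\usepackage{amssymb,amsfonts}

\newcommand{\Comp}{\mathbf{Comp}}
\newcommand{\w}{\omega}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\II}{\mathbb I}
\newcommand{\two}{\mathbf 2}
\newcommand{\T}{\mathcal T}
\newcommand{\cT}{\textup{(T)}}
\newcommand{\cI}{\textup{(I)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}

\title[Test maps for skeletal functors]{On test maps for functors preserving skeletal maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{18B30, 54B30, 54C10, 54B35, 54D30}
\keywords{Skeletal map, irreducible map, normal functor, test class}

\begin{document}

\begin{abstract}
A functor $F:\Comp\to\Comp$ is {\em skeletal} if it preserves skeletal surjections. We characterize skeletal functors among all monomorphic epimorphic continuous functors. If such a functor preserves finite 1-preimages or has finite supports, then it is skeletal exactly when the maps $F(Z\oplus2)\to F(Z\oplus1)$ are skeletal for the countably many spaces $Z=n$ and $Z=2^\w\oplus n$. This strengthens a theorem of Banakh, Kucharski and Martynenko and is optimal: for non-empty $Z$ these conditions are completely independent, even for normal functors. We also describe all classes of maps on which the skeletality of normal functors can be tested, construct an open weakly normal functor that is not skeletal, and solve the four problems posed by those authors.
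\end{abstract}
\maketitle

\section{Introduction}

This paper determines on which maps one has to evaluate a functor in order to know that it preserves all skeletal surjections. Maps are continuous, {\em compacta} are compact Hausdorff spaces, and functors act in the category $\Comp$ of compacta. A number $n\in\w$ is regarded as the discrete space $\{0,\dots,n-1\}$. We write $2^\w$ for the Cantor set, $\II$ for $[0,1]$, and $\dot X$ for the set of isolated points of $X$.

A map is {\em skeletal} \cite{MR} if preimages of nowhere dense sets are nowhere dense. A surjection between compacta is {\em irreducible} if no proper closed subset of its domain is mapped onto its range.

Our terminology for functors comes from \cite{Sh}, \cite{TZ} and \cite{BKM}. A functor $F$ is {\em mec} if it preserves injections, surjections and limits of inverse spectra. For a closed subspace $A\subset X$ we then regard $FA$ as a subspace of $FX$. A mec functor $F$
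\begin{itemize}
\item {\em preserves preimages} if $(Ff)^{-1}(FA)=F(f^{-1}(A))$ for all maps $f:X\to Y$ and closed sets $A\subset Y$;
\item {\em preserves 1-preimages} if this equality holds whenever $f$ maps $f^{-1}(A)$ bijectively onto $A$ (see also \cite{KR});
\item {\em preserves finite (1-)preimages} if the respective condition holds for finite $A$;
\item is {\em 1-mec} if it preserves finite 1-preimages;
\item {\em has finite supports} if each $a\in FX$ lies in $FS$ for some finite $S\subset X$;
\item is {\em finitary} if all the spaces $Fn$ are finite;
\item is {\em weakly normal} if it preserves intersections, the empty space and the singleton, and does not raise the weight of infinite compacta;
\item is {\em normal} if it is weakly normal and preserves preimages;
\item is {\em open} (resp. {\em skeletal}) if it preserves open (resp. skeletal) surjections.\footnote{This is the meaning of ``skeletal'' in the abstract and the proofs of \cite{BKM}. The definition displayed in \cite[\S1]{BKM} only asks that open surjections go to skeletal maps. For 1-mec functors the two requirements are equivalent by Theorem~\ref{t:BKM}.}
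\end{itemize}

For a compactum $Z$ let $\two_Z:Z\oplus2\to Z\oplus1$ be the open surjection that is the identity on $Z$ and glues the two added points. Our starting point is the main result of \cite{BKM}.

\begin{theorem}[Banakh, Kucharski, Martynenko]\label{t:BKM}
For a 1-mec functor $F$ to be skeletal it is necessary and sufficient that $F\two_Z$ be skeletal for all zero-dimensional compacta $Z$. If $F$ preserves weight, then metrizable $Z$ suffice.
\end{theorem}

We replace the class of zero-dimensional compacta by the countable family
$$\T=\{n:n\in\w\}\cup\{2^\w\oplus n:n\in\w\},$$
and we make no assumption on weight or preimages.

\begin{theorem}\label{t:main}
A mec functor $F$ is skeletal if and only if it satisfies two conditions:
\begin{itemize}
\item[\cT] the map $F\two_Z$ is skeletal for every $Z\in\T$;
\item[\cI] the map $Ff$ is skeletal for every irreducible map $f$ between metrizable compacta.
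\end{itemize}
\end{theorem}

For two large classes of functors the second condition holds automatically, and in a stronger form.

\begin{theorem}\label{t:irr}
If a mec functor $F$ preserves finite 1-preimages or has finite supports, then $Ff$ is irreducible for every irreducible map $f$ between compacta.
\end{theorem}

For 1-mec functors the skeletality of $Ff$ was obtained in \cite[Corollary 6.2]{BKM}. Its irreducibility is known for the hyperspace functor $\exp$, see Dai and Xie \cite[Theorem 9B]{DX}, and for the functor of probability measures, see Cortez and Hauser \cite[Theorem 1.2]{CH}.

\begin{corollary}\label{c:main}
A mec functor that preserves finite 1-preimages or has finite supports is skeletal if and only if it satisfies \cT.
\end{corollary}

The map $F\two_\emptyset$ is trivially skeletal when $F1$ is a singleton. Among the remaining instances of \cT{} there are no implications.

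\begin{theorem}\label{t:indep}
For every subfamily $\mathcal S\subset\T\setminus\{\emptyset\}$ there is a normal functor $F$ such that $\mathcal S=\{Z\in\T:F\two_Z\mbox{ is not skeletal}\}$.
\end{theorem}

Nor can the test be shortened by using other maps. A class $\mathcal F$ of skeletal surjections between compacta will be called a {\em test class} if every normal functor that sends all members of $\mathcal F$ to skeletal maps is skeletal. A surjection $f:X\to Y$ is {\em ramified} if $|f^{-1}(y)|>1$ for some $y\in\dot Y$.

\begin{theorem}\label{t:test}
A class $\mathcal F$ of skeletal surjections between compacta is a test class if and only if it contains
\begin{enumerate}
\item for every $n\ge2$, a ramified map onto an $n$-point space, and
\item for every $n\ge1$, a ramified map onto an infinite compactum with exactly $n$ isolated points.
\end{enumerate}
In particular, no test class is finite, and every test class contains a countable minimal one.
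\end{theorem}

Let us return to arbitrary mec functors. Condition \cI{} cannot be omitted from Theorem~\ref{t:main}: Example~\ref{e:open} gives an open weakly normal functor that is not skeletal. Thus Theorem~\ref{t:BKM} is false without the hypothesis on 1-preimages. In dimension zero one more test map repairs it. Let $\gamma$ be the quotient map of $2^\w$ that glues two distinct points. It is irreducible, its range is a Cantor set, and up to homeomorphism it does not depend on the chosen points.

\begin{theorem}\label{t:zero}
A mec functor $F$ preserves skeletal surjections between zero-dimensional compacta if and only if $F$ satisfies \cT{} and the map $F\gamma$ is skeletal.
\end{theorem}

Such a functor still need not be skeletal (Example~\ref{e:dim}), so \cI{} cannot be restricted to zero-dimensional spaces.

Our last theorem involves finite spaces only. Consider a commutative square $fp_X=p_Y\tilde f$ of maps $f:X\to Y$, $\tilde f:\tilde X\to\tilde Y$, $p_X:\tilde X\to X$, $p_Y:\tilde Y\to Y$. As in \cite{BKM}, it is {\em skeletal} if for each non-empty open $U\subset X$ there is a non-empty open set $V\subset Y$ with $V\subset f(U)$ and $p_Y^{-1}(V)\subset\tilde f(p_X^{-1}(U))$. For finite spaces this just means that the square is {\em bicommutative}: $\tilde f(p_X^{-1}(x))=p_Y^{-1}(f(x))$ for all $x\in X$. A functor is {\em finitely square-skeletal} if it sends skeletal squares of surjections between finite spaces to skeletal squares.

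\begin{theorem}\label{t:square}
Every finitely square-skeletal mec functor satisfies \cT. Consequently, every finitely square-skeletal 1-mec functor is skeletal.
\end{theorem}

This extends \cite[Theorem 1.3]{BKM} and answers Problem 12.9 of \cite{BKM} affirmatively.

Sections~\ref{s:maps}--\ref{s:quot} prepare the proofs, which occupy Sections~\ref{s:pmain}--\ref{s:psquare}. Section~\ref{s:ex} contains the examples and the solutions of the other three problems of \cite{BKM}.

\section{Skeletal maps and irreducible maps}\label{s:maps}

We collect some standard facts. A map between compacta is skeletal if and only if the image of each non-empty open set has non-empty interior. Hence compositions of skeletal maps are skeletal, and a product of surjections between non-empty compacta is skeletal if and only if every factor is. A surjection between compacta is irreducible if and only if each non-empty open set contains a fiber, or equivalently, the preimage of a non-empty open set. In particular, irreducible maps are skeletal.

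\begin{lemma}\label{l:maps}
Let $f:X\to Y$ and $g:Y\to Z$ be surjections between compacta.
\begin{enumerate}
\item If $gf$ is skeletal, then so is $g$.
\item If $gf$ is skeletal and $g$ is irreducible, then $f$ is skeletal.
\item If $gf$ is irreducible, then so are $f$ and $g$.
\item If $f$ is irreducible, then $f^{-1}(\dot Y)=\dot X$ and $f|\dot X$ is injective.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (1) follows from $g(V)=gf(f^{-1}(V))$, and (3) follows from the definition.

(2) Let $N\subset Y$ be closed and nowhere dense. If $g(N)$ contained a non-empty open set $V$, then the non-empty open set $g^{-1}(V)\setminus N$ would contain no fiber of $g$. So $g(N)$ is nowhere dense, and so is $f^{-1}(N)\subset(gf)^{-1}(g(N))$.

(4) For $x\in\dot X$ the set $\{x\}$ is the preimage of an open set. For $y\in\dot Y$ the open fiber $f^{-1}(y)$ has no non-empty proper open subset, so it is a singleton.
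\end{proof}

By Gleason's theorems \cite{Gl}, each compactum $X$ is the image of an extremally disconnected (hence zero-dimensional) compactum $EX$ under an irreducible map $\pi_X$, and every map defined on $EX$ lifts through any surjection between compacta.

\begin{lemma}\label{l:abs}
For each skeletal surjection $f:X\to Y$ between compacta there is an open surjection $\tilde f:EX\to EY$ with $\pi_Y\tilde f=f\pi_X$. It is ramified if and only if $f$ is.
\end{lemma}

\begin{proof}
Let $\tilde f$ be a lift of $f\pi_X$. It is surjective because $\pi_Y$ is irreducible, and skeletal by Lemma~\ref{l:maps}(2). Hence the image of a clopen set is the closure of its interior, and so is clopen in $EY$. Thus $\tilde f$ is open. By Lemma~\ref{l:maps}(4), the isolated points $e\in EY$ correspond bijectively to the isolated points $y=\pi_Y(e)$ of $Y$, and $\tilde f^{-1}(e)=\pi_X^{-1}(f^{-1}(y))$ is a singleton exactly when the open set $f^{-1}(y)$ is.
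\end{proof}

\section{Preliminaries on mec functors}\label{s:prelim}

In Sections~\ref{s:prelim}--\ref{s:irr} the letter $F$ denotes a mec functor. The surjection $\emptyset\to\emptyset$ is ignored throughout. We use two known facts, see \cite[\S3.2]{Sh} and \cite[2.2.3, 2.2.1]{TZ}.
\begin{itemize}
\item[(F1)] The map $C(X,Y)\to C(FX,FY)$, $g\mapsto Fg$, is continuous in the compact-open topologies.
\item[(F2)] The union of the sets $FS$, where $S\subset X$ is finite, is dense in $FX$.
\end{itemize}
Let $U\subset FX$ be open, $S\subset X$ finite and $a\in U\cap FS$. By (F1), the points $x\in S$ have pairwise disjoint open neighborhoods $O_x$ such that
\begin{equation}\label{eq:move}
Fg(a)\in U\mbox{ for every $g:S\to X$ with $g(x)\in O_x$ for all $x\in S$.}
\end{equation}
In particular, the sets $S$ in (F2) can be taken inside any given dense subset of $X$. This way of moving finite supports is borrowed from \cite[Lemma 4.4]{BKM}.

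Since $F$ preserves inverse limits and surjections, we also have the following.
\begin{itemize}
\item[(F3)] If $X=\lim X_\alpha$ with projections $p_\alpha$, and $U\subset FX$ is non-empty and open, then $\emptyset\ne(Fp_\alpha)^{-1}(W)\subset(Fp_\alpha)^{-1}(\overline W)\subset U$ for every sufficiently large $\alpha$ and some open $W\subset FX_\alpha$.
\item[(F4)] Let $f:X\to Y$ and $p:X\to A$ be maps, and let $f',p'$ be the projections of $X'=(f,p)(X)\subset Y\times A$. Then $Ff\big((Fp)^{-1}(W)\big)=Ff'\big((Fp')^{-1}(W)\big)$ for all $W\subset FA$.
\end{itemize}
The conclusion of (F3) can always be achieved with a map of $X$ into a cube $\II^l$. For zero-dimensional $X$ it can be achieved with a surjection onto a finite space whose fibers refine a given open cover.

\section{Mec functors and open maps}\label{s:open}

For a map $g:Z'\to Z$ and $k\in\{1,2\}$ put $g_k=F(g\oplus\id_k)$. Suppose that a finite space $A$ and a non-empty open set $W\subset F(A\oplus2)$ are fixed. To each map $p:Z\to A$ we assign the closed set
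$$N(p)=F\two_Z\big(p_2^{-1}(\overline W)\big)\subset F(Z\oplus1).$$
Since $\two_Z\circ(g\oplus\id_2)=(g\oplus\id_1)\circ\two_{Z'}$, we have
\begin{equation}\label{eq:N}
g_1(N(pg))\subset N(p)\mbox{ for every map }g:Z'\to Z.
\end{equation}

The next lemma is what reduces the test to a countable family.

\begin{lemma}\label{l:transfer}
Suppose that for every $n\in\w$ there is an infinite zero-dimensional compactum $T_n$ with exactly $n$ isolated points such that $F\two_{T_n}$ is skeletal. Then $F\two_Z$ is skeletal for every infinite zero-dimensional compactum $Z$.
\end{lemma}

\begin{proof}
Let $U\subset F(Z\oplus2)$ be non-empty and open. By (F3), there are a surjection $p:Z\to A$ onto a finite space and a non-empty open set $W\subset F(A\oplus2)$ with $p_2^{-1}(\overline W)\subset U$. Splitting the finite fibers, we may assume that each fiber of $p$ is infinite or a singleton. It suffices to show that $N(p)$ has non-empty interior.

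Let $A_0=\{\alpha\in A:|p^{-1}(\alpha)|=1\}$ and $T=T_{|A_0|}$. Note that $A_0\ne A$ and that $T\setminus\dot T$ is a non-empty clopen set without isolated points. So some map $t:T\to A$ sends $\dot T$ bijectively onto $A_0$ and $T\setminus\dot T$ onto $A\setminus A_0$. As $F\two_T$ is skeletal, $N(t)$ has non-empty interior. By (F3), there are a surjection $q:T\to B$ onto a finite space, a map $r:B\to A$ with $t=rq$, and a non-empty open set $V\subset F(B\oplus1)$ such that
$$q_1^{-1}(V)\subset N(t).$$
Over $A_0$ the fibers of $r$ are singletons, and over $A\setminus A_0$ the fibers of $p$ are infinite. Hence $p=rs$ for some surjection $s:Z\to B$. We claim that the non-empty open set $s_1^{-1}(V)$ lies in $N(p)$.

By (F2), it is enough to consider $b\in s_1^{-1}(V)\cap F(S\oplus1)$ with finite $S\subset Z$. For each $\beta\in B$, either $s^{-1}(\beta)$ is a singleton or $q^{-1}(\beta)$ is infinite. So there is an injection $e:S\to T$ with $qe=s|S$. Partitioning the fibers of $q$ into clopen sets that separate the points of $e(S)$, we obtain a locally constant map $g:T\to Z$ with $sg=q$ and $ge=\id_S$. Now $q_1e_1(b)=s_1(b)\in V$, so $e_1(b)\in N(t)=N(pg)$. By \eqref{eq:N}, $b=g_1e_1(b)\in N(p)$.
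\end{proof}

The decomposition into maps $\two_Z$ at the end of the next proof follows \cite[\S8]{BKM}.

\begin{lemma}\label{l:open}
Let $f:X\to Y$ be an open surjection between zero-dimensional compacta. If $F$ satisfies \cT{} or $f$ is not ramified, then $Ff$ is skeletal.
\end{lemma}

\begin{proof}
By (F3), it suffices to show that $Ff(U)$ has non-empty interior for a non-empty set $U=(Fp)^{-1}(W)$, where $p$ maps $X$ onto a finite space $A$ and $W\subset FA$ is open. Since $f$ is open, $(f,p)(X)$ is clopen in $Y\times A$. Its projection onto $Y$ is not ramified if $f$ is not. So by (F4) we may assume that $X$ is clopen in $Y\times A$ and $f$ is the projection.

Pick $a\in U\cap FS$ with finite $S\subset X$ and put $B=f(S)\cap\dot Y$. For $x\in S\setminus f^{-1}(B)$ the image of every neighborhood of $x$ is infinite. Moving these points as in \eqref{eq:move} and keeping $B$ fixed, we may assume that $f$ is injective on $S\setminus f^{-1}(B)$. As $f$ is a local homeomorphism and $Y\setminus B$ is a zero-dimensional compactum, $f$ has a continuous section $\sigma:Y\setminus B\to X$ whose range contains $S\setminus f^{-1}(B)$.

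The compactum $X'=\sigma(Y\setminus B)\oplus f^{-1}(B)$ contains $S$, so $U\cap FX'\ne\emptyset$. It remains to see that $F(f|X'):FX'\to FY$ is skeletal. If $f$ is not ramified, then $f|X'$ is a homeomorphism. In general $f^{-1}(B)$ is finite, so up to homeomorphisms $f|X'$ is a finite composition of maps $\two_Z$ with zero-dimensional $Z$. Under \cT{} all the maps $F\two_Z$ are skeletal: directly for finite $Z$, and by Lemma~\ref{l:transfer} for infinite $Z$.
\end{proof}

\begin{lemma}\label{l:reduce}
Let $f:X\to Y$ be a skeletal surjection between compacta such that $F\pi_Y$ is skeletal. If $F$ satisfies \cT{} or $f$ is not ramified, then $Ff$ is skeletal.
\end{lemma}

\begin{proof}
By Lemmas~\ref{l:abs} and \ref{l:open}, the map $Ff\circ F\pi_X=F\pi_Y\circ F\tilde f$ is skeletal. Apply Lemma~\ref{l:maps}(1).
\end{proof}

\section{Mec functors and irreducible maps}\label{s:irr}

For weight-preserving functors the following reduction can be obtained by the spectral methods of \cite{Sh} and \cite{BKM2}. Here the spaces $Fn$ may be non-metrizable, and we add an approximation in the Hausdorff metric to the usual closing-off argument.

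\begin{lemma}\label{l:metr}
If $F$ satisfies \cI, then $Ff$ is skeletal for every irreducible map $f:X\to Y$ between compacta.
\end{lemma}

\begin{proof}
Let $p:X\to\II^l$ be a map and $W\subset F\II^l$ an open set with $(Fp)^{-1}(W)\ne\emptyset$. By (F3), it suffices to show that the closed set $N=Ff\big((Fp)^{-1}(\overline W)\big)$ has non-empty interior.

We regard a tuple $\varphi\in C(Y,\II)^m$ as a map $Y\to\II^m$ and put $X_\varphi=(\varphi f,p)(X)\subset\II^{m+l}$. In $\w$ steps one builds a non-empty countable set $\Phi\subset C(Y,\II)$ such that for all $m,k\in\w$ and $\varphi\in\Phi^m$:
\begin{itemize}
\item[(a)] $\{X_{(\varphi,\psi)}:\psi\in\Phi^k\}$ is dense in $\{X_{(\varphi,\psi)}:\psi\in C(Y,\II)^k\}$ with respect to the Hausdorff metric;
\item[(b)] for each member $O$ of a fixed countable base of $\II^{m+l}$ that meets $X_\varphi$, there is a non-zero $\chi\in\Phi$ such that $\chi f$ vanishes outside $(\varphi f,p)^{-1}(O)$.
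\end{itemize}
Here (a) uses the separability of the hyperspace of a cube, and (b) uses the irreducibility of $f$.

Let $q:Y\to Y'\subset\II^\Phi$ be the diagonal product of $\Phi$, where $Y'=q(Y)$, and let $X'=(qf,p)(X)$. By (b), the projection $X'\to Y'$ is an irreducible map between metrizable compacta. By \cI{} and (F4), the set $Fq(N)$ has non-empty interior in $FY'$. So (F3) yields $\varphi\in\Phi^m$ and an open set $V\subset F\II^m$ such that $G=(F\varphi)^{-1}(V)$ is non-empty and $Fq(G)\subset Fq(N)$. We shall prove that $G\subset N$.

By (F2), it suffices to consider $b\in G\cap FS$ with finite $S\subset Y$. As $N$ is closed and $F$ preserves inverse limits, the relation $b\in N$ will follow once we show that
\begin{equation}\label{eq:psi}
F(\varphi,\psi)(b)\in F(\varphi,\psi)(N)\mbox{ for all $k\in\w$ and $\psi\in C(Y,\II)^k$.}
\end{equation}
Using (a), choose $\psi_j\in\Phi^k$ with $X_{(\varphi,\psi_j)}\to X_{(\varphi,\psi)}$. Then there are maps $g_j:S\to Y$ with $(\varphi,\psi_j)g_j\to(\varphi,\psi)|S$. Put $b_j=Fg_j(b)$. By (F1), $F(\varphi,\psi_j)(b_j)\to F(\varphi,\psi)(b)$. In particular, for large $j$ we have $b_j\in G$, and so $Fq(b_j)=F(qf)(a_j)$ for some $a_j\in(Fp)^{-1}(\overline W)$.

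The element $c_j=F(\varphi f,\psi_jf,p)(a_j)$ lies in $FX_{(\varphi,\psi_j)}\subset F\II^{m+k+l}$. Its projection to $F\II^{m+k}$ is $F(\varphi,\psi_j)(b_j)$, and its projection to $F\II^l$ lies in $\overline W$. Let $c$ be a cluster point of $(c_j)$. Then $c\in FK$ for every closed neighborhood $K$ of $X_{(\varphi,\psi)}$. These neighborhoods form an inverse spectrum with limit $X_{(\varphi,\psi)}$, so $c\in FX_{(\varphi,\psi)}$. Write $c=F(\varphi f,\psi f,p)(a)$ with $a\in FX$. Taking the two projections, we get $Fp(a)\in\overline W$ and $F(\varphi,\psi)(Ff(a))=F(\varphi,\psi)(b)$. This proves \eqref{eq:psi}.
\end{proof}

\begin{lemma}\label{l:gamma}
If $F\gamma$ is skeletal, then $Ff$ is skeletal for every irreducible map $f:X\to Y$ between zero-dimensional compacta without isolated points.
\end{lemma}

\begin{proof}
By (F3), (F4) and Lemma~\ref{l:maps}(3,4), we may assume that $X\subset Y\times2^m$ and $f$ is the projection. Forgetting one coordinate at a time, we may also assume that $m=1$. Thus $X=(Y_0\times\{0\})\cup(Y_1\times\{1\})$ for closed sets $Y_0,Y_1$ covering $Y$. Put $D=Y_0\cap Y_1$. The set $Y_i\setminus D$ is open in $Y$, and by irreducibility it is dense in $Y_i$.

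Let $q:Y\to A$ be a surjection onto a finite space, $p=(q\times\id_2)|X$, and $W$ a non-empty open subset of $F(p(X))$. By (F3), it suffices to show that $N=Ff\big((Fp)^{-1}(\overline W)\big)$ has non-empty interior.

Fix $u\in2^\w$. Let $X'=p(X)\times2^\w$, and let $f':X'\to Y'$ be the quotient map that glues $(\alpha,0,u)$ to $(\alpha,1,u)$ for every $\alpha\in q(D)$. It is a finite composition of copies of $\gamma$, so $Ff'$ is skeletal. Let $Y_i'\subset Y'$ be the image of the set of points with second coordinate $i$, let $D'=Y'_0\cap Y'_1$, and let $q':Y'\to A$ be given by the first coordinate. We identify $X'$ with $(Y'_0\times\{0\})\cup(Y'_1\times\{1\})$. Then $p'=(q'\times\id_2)|X'$ maps $X'$ onto $p(X)$.

By (F3), there are a surjection $s':Y'\to B$ onto a finite space, a map $r:B\to A$ with $q'=rs'$, and a non-empty open set $V\subset FB$ such that
$$(Fs')^{-1}(V)\subset N':=Ff'\big((Fp')^{-1}(\overline W)\big).$$
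We may assume that every fiber of $s'$ missing $D'$ lies in $Y'_0$ or in $Y'_1$.

There is a map $s:Y\to B$ with $rs=q$ and $s(Y_i)=s'(Y_i')$ for $i=0,1$. We define it on each fiber $q^{-1}(\alpha)$. If $\alpha\notin q(D)$, partition each non-empty clopen set $q^{-1}(\alpha)\cap Y_i$ into the required number of clopen pieces. If $\alpha\in q(D)$, then exactly one point $\beta_\alpha\in r^{-1}(\alpha)$ belongs to $s'(D')$. To the other points $\beta\in r^{-1}(\alpha)$ assign pairwise disjoint non-empty clopen subsets of $Y$ lying in $q^{-1}(\alpha)\cap Y_i\setminus D$, where $i$ is determined by $\beta\in s'(Y'_i)$. Send the rest of the fiber to $\beta_\alpha$.

We claim that the non-empty open set $(Fs)^{-1}(V)$ lies in $N$. Since $Y\setminus D$ is dense, it suffices to consider $b\in(Fs)^{-1}(V)\cap FS$ with finite $S\subset Y\setminus D$. The spaces $Y'_i$ have no isolated points, so there is an injection $e:S\to Y'\setminus D'$ with $s'e=s|S$ and $e(S\cap Y_i)\subset Y_i'$. Then $Fe(b)\in N'$.

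Partition the fibers of $q'$ into clopen sets that separate the points of $e(S)\cup D'$, so that each piece missing $D'$ lies in $Y'_0$ or in $Y'_1$. As $q'(Y'_i)=q(Y_i)$ and $q'(D')=q(D)$, there is a map $g:Y'\to Y$, constant on these pieces, with $qg=q'$, $g(Y_i')\subset Y_i$ and $ge=\id_S$. Then $g\times\id_2$ maps $X'$ into $X$, and its composition with $p$ is $p'$. Hence $b=Fg(Fe(b))\in Fg(N')\subset N$.
\end{proof}

\section{Some quotients of functors}\label{s:quot}

Call a functor $G$ {\em prenormal} if it has all the properties of a normal functor, except that $G1$ need not be a singleton. Each $a\in GX$ then has a {\em support}, the smallest closed set $A\subset X$ with $a\in GA$. The functors $X^k$ and $\exp(X^k)$, $1\le k\le\w$, are normal. Prenormality is preserved by finite sums, by finite products, and by multiplication by a metrizable compactum.

A family of closed sets $MX\subset GX$ will be called {\em stable} if
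\begin{itemize}
\item[(S1)] $Gf(MX)\subset MY$ for each map $f:X\to Y$;
\item[(S2)] $MX=GX\cap MY$ for each closed subspace $X\subset Y$;
\item[(S3)] if $X=\lim X_\alpha$, $a\in GX$ and $Gp_\alpha(a)\in MX_\alpha$ for all $\alpha$, then $a\in MX$.
\end{itemize}
Intersections and finite unions of stable families are stable. Each of the following conditions on points $x,y\in X$, sequences $s\in X^\w$ and sets $K\in\exp X$ defines a stable family: $x=y$; $x\in K$; $|s(\w)|\le n$; $|K|=1$; $K$ is connected. A {\em congruence} on $G$ is a family of equivalence relations on the spaces $GX$ that is stable in $G\times G$.

\begin{lemma}\label{l:quot}
Let $\sim$ be a congruence on a prenormal functor $G$ such that $G1$ is a single class, and let $FX=GX/{\sim}$. If every class has a member whose support is contained in the supports of all its members, then $F$ is weakly normal. If equivalent elements have equal supports, then $F$ is normal.
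\end{lemma}

\begin{proof}
The relations are closed, so $FX$ is a compactum whose weight does not exceed that of $GX$. By (S1), $F$ is a functor, and it clearly preserves surjections, the empty space and the singleton. By (S2), it preserves injections. The map $F(\lim X_\alpha)\to\lim FX_\alpha$ is injective by (S3). It is surjective because the limit of the surjections $GX_\alpha\to FX_\alpha$ is surjective.

A class belongs to $FA$ exactly when one of its members has support in $A$. Under the first assumption this shows that $F$ preserves intersections. Under the second one, $[a]\in FA$ is equivalent to $a\in GA$, so $F$ also inherits the preservation of preimages.
\end{proof}

\begin{lemma}\label{l:fin}
For every $n\ge2$ there is a normal functor $F$ such that $F\two_{n-1}$ is not skeletal, but $Ff$ is skeletal for every skeletal surjection $f:X\to Y$ with $|Y|\ne n$.
\end{lemma}

\begin{proof}
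Let $J=[0,1]\cup\{2\}$ and $GX=X^\w\times J$. Put $(s,t)\sim(s,t')$ if
$$t=t',\quad\mbox{or}\quad|s(\w)|<n,\quad\mbox{or}\quad|s(\w)|\le n\mbox{ and }\{t,t'\}=\{1,2\}.$$
This is a congruence, and its quotient $F$ is normal by Lemma~\ref{l:quot}.

The set $O_X$ of sequences taking at least $\min\{|X|,n+1\}$ values is open and dense in $X^\w$. The part of $FX$ over $O_X$ is open and dense, and equals $O_X\times J_X$. Here $J_X$ is a singleton if $|X|<n$, is $J/\{1,2\}$ if $|X|=n$, and is $J$ if $|X|>n$.

For a skeletal surjection $f:X\to Y$ the map $f^\w$ is skeletal. So the open set $\big(O_X\cap(f^\w)^{-1}(O_Y)\big)\times J_X$ is dense in $FX$. On this set $Ff$ is the product of $f^\w$ and the quotient map $\tau:J_X\to J_Y$. Hence $Ff$ is skeletal if and only if $\tau$ is. If $|X|>n=|Y|$, then $\tau$ sends the isolated point $2$ to a non-isolated point. In all other cases $\tau$ is the identity or $J_Y$ is a singleton.
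\end{proof}

\begin{lemma}\label{l:inf}
For every $n\ge1$ there is a normal functor $F$ such that $F\two_Z$ is not skeletal for $Z=2^\w\oplus(n-1)$, but $Ff$ is skeletal for every skeletal surjection $f:X\to Y$ such that $Y$ is finite or $|\dot Y|\ne n$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the discrete space of all finite words $c=(c_0,\dots,c_{m-1})$ in the alphabet $n\cup\{*\}$ that contain the letter $*$. Let $\Gamma^+=\Gamma\cup\{\infty\}$ be its one-point compactification. Put $HX=X^n\times X^n\times X^\w$, and for $c\in\Gamma$ put
$$H_cX=\{(x,x',s)\in HX:s_j=x_{c_j}\mbox{ whenever }c_j\in n\}.$$
Let $M_cX$ consist of those $(x,x',s)\in H_cX$ for which $x=x'$ and the finite list
$$x_0,\dots,x_{n-1},\quad s_j\ \ (c_j=*)$$
has a repetition. Finally, put $M_\infty X=H_\infty X=HX$.

The sets $GX=\bigcup_{c\in\Gamma^+}H_cX\times\{c\}$ and $\bigcup_{c\in\Gamma^+}M_cX\times\{c\}$ are closed in $HX\times\Gamma^+$. They form stable families, since (S1)--(S3) can be checked for each $c$ separately. Each $H_c$ is isomorphic to the countable power functor. So $G$ preserves surjections and is prenormal. Define a congruence on $G$ by
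$$(h,c)\sim(h,d)\iff c=d\mbox{ or }h\in M_cX\cap M_dX.$$
The lists above have at least two terms, so $G1$ is a single class. By Lemma~\ref{l:quot}, the quotient $F$ is normal. Let $\iota_c:H_cX\to FX$ be the natural embeddings. For $c\in\Gamma$, the map $\iota_c$ sends open subsets of $H_cX\setminus M_cX$ to open subsets of $FX$.
\smallskip

{\em The map $F\two_Z$ is not skeletal for $Z=2^\w\oplus(n-1)$.} Regard $Y=Z\oplus1$ as a subspace of $X=Z\oplus2=Y\cup\{z\}$, and let $x\in Y^n$ enumerate $\dot Y$. For the word $c=(*)$, the set $O=\{(x,x,s):s\in X^\w,\ s_0=z\}$ is open in $H_cX$ and misses $M_cX$. So $\iota_c(O)$ is open in $FX$. Since $\two_Z(z)\in\dot Y$, the image of $O$ lies in $M_cY$. Hence
$$F\two_Z(\iota_c(O))\subset L:=\{\iota_\infty(x,x,s):s\in Y^\w\}.$$
We show that $L$ has empty interior. Consider the sequences $s\in Y^\w$ that have infinitely many terms in $2^\w$, these terms being pairwise distinct. They are dense in $Y^\w$. For such an $s$ define a word $c^m$ of length $m$ by $c^m_j=i$ if $s_j=x_i$, and $c^m_j=*$ if $s_j\in2^\w$. For large $m$ we have $c^m\in\Gamma$ and $(x,x,s)\in H_{c^m}Y\setminus M_{c^m}Y$. So the points $\iota_{c^m}(x,x,s)$ lie outside $L$, and they converge to $\iota_\infty(x,x,s)$.
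\smallskip

{\em The map $Ff$ is skeletal if $Y$ is finite or $|\dot Y|\ne n$.} Since $H_c=H$ for the words $c=(*,\dots,*)$, the union of the sets $\iota_c(H_cX)$, $c\in\Gamma$, is dense in $FX$. Moreover, $Ff\circ\iota_c=\iota_c\circ H_cf$ and $H_cf$ is skeletal. So it suffices to prove that $\iota_c(O)$ has non-empty interior in $FY$ for each $c\in\Gamma$ and each non-empty open $O\subset H_cY$.

This is clear unless $O\subset M_cY$. In that case take $(x,x,s)\in O$. The second coordinate is unrestricted in $H_cY$, so all the points $x_i$ are isolated. Shrinking $O$, we may therefore assume that $O=\{x\}\times\{x\}\times O'$ with $O'$ open in $Y^\w$. In particular, $O$ is open in $HY$. We claim that after a further shrinking there is a finite set $\Gamma_0\subset\Gamma$ with
\begin{equation}\label{eq:cof}
O\cap H_dY\subset M_dY\mbox{ for all }d\in\Gamma^+\setminus\Gamma_0.
\end{equation}
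If $x$ has a repetition or $Y=\{x_0,\dots,x_{n-1}\}$, take $\Gamma_0=\emptyset$. Otherwise the assumption on $Y$ provides an isolated point $z\notin\{x_0,\dots,x_{n-1}\}$. Shrink $O'$ so that, for some fixed $j$, all $s\in O'$ satisfy $s_j=s_{j+1}=z$. If a word $d$ has length greater than $j+1$ and $H_dY$ meets $O$, then $d_j=d_{j+1}=*$, and so $O\cap H_dY\subset M_dY$. Only finitely many words are shorter, which proves \eqref{eq:cof}.

Finally, remove from $O$ the boundaries in $HY$ of the closed sets $M_dY$, $d\in\Gamma_0$. The set $O$ remains non-empty and open, and the sets $O\cap M_dY$, $d\in\Gamma_0$, become open. By \eqref{eq:cof}, the preimage of $\iota_c(O)$ in $GY$ equals
$$\Big(GY\cap\big(O\times(\Gamma^+\setminus\Gamma_0)\big)\Big)\cup\bigcup_{d\in\Gamma_0}(O\cap M_dY)\times\{d\}.$$
This set is open, so $\iota_c(O)$ is open in $FY$.
\end{proof}

\section{Proof of Theorems~\ref{t:main} and \ref{t:zero}}\label{s:pmain}

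In both theorems the conditions are necessary, because open maps and irreducible maps are skeletal.

Suppose that $F$ satisfies \cT{} and \cI. By Lemma~\ref{l:metr}, the map $F\pi_Y$ is skeletal for every compactum $Y$. By Lemma~\ref{l:reduce}, $F$ is skeletal. This proves Theorem~\ref{t:main}.

Now suppose that $F$ satisfies \cT{} and $F\gamma$ is skeletal. For a zero-dimensional compactum $Y$ consider the map
$$\pi_Y\circ\pr_{EY}=\pr_Y\circ(\pi_Y\times\id):EY\times2^\w\to Y.$$
Since $\pi_Y\times\id$ is irreducible and $\pr_Y$ is open, Lemmas~\ref{l:gamma} and \ref{l:open} show that $F$ sends this map to a skeletal map. By Lemma~\ref{l:maps}(1), $F\pi_Y$ is skeletal. Now Lemma~\ref{l:reduce} completes the proof of Theorem~\ref{t:zero}.

\section{Proof of Theorem~\ref{t:irr}}

Let $f:X\to Y$ be irreducible and let $U\subset FX$ be non-empty and open. We have to find a fiber of $Ff$ inside $U$.
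\smallskip

{\em Case 1: $F$ preserves finite 1-preimages.} Take $a\in U\cap FS$, where $S\subset X$ is finite and non-empty. For each family $(K_x)_{x\in S}$ of pairwise disjoint closed neighborhoods of the points of $S$, collapse every $K_x$ to a point. The resulting quotients form an inverse spectrum with limit $X$. As $F$ preserves this limit, one of the quotient maps $p:X\to A$ satisfies $(Fp)^{-1}(Fp(a))\subset U$. Fix it, together with its family $(K_x)$.

By irreducibility, there is $g:S\to X$ with $f^{-1}(fg(x))\subset K_x$ for all $x\in S$. Put $a'=Fg(a)$ and $B=fg(S)$. Since $pg=p|S$, we have $Fp(a')=Fp(a)$. Let $h=(f,p)$ and let $f':h(X)\to Y$ be the projection. It maps $B'=(f')^{-1}(B)$ bijectively onto $B$, so $(Ff')^{-1}(FB)=FB'$.

Suppose that $Ff(a'')=Ff(a')$. This element lies in $FB$, so both $Fh(a'')$ and $Fh(a')$ lie in $FB'$, where $Ff'$ is injective. Hence they coincide. Consequently $Fp(a'')=Fp(a')=Fp(a)$ and $a''\in U$.
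\smallskip

{\em Case 2: $F$ has finite supports.} Let $\deg a$ be the least cardinality of a non-empty finite set $S$ with $a\in FS$. If $a\in FS$ for a finite $S$ and $g$ is a map defined on $S$, then $\deg Fg(a)\le\deg a$, because $g$ extends to any larger finite set. For injective $g$ we get equality by considering $g^{-1}$.

The set $\{a\in FX:\deg a\le k\}$ is the image of $C(k,X)\times Fk$ under the map $(g,c)\mapsto Fg(c)$, so it is closed by (F1). By the Baire theorem, we can shrink $U$ so that the degree is bounded on it. Choose $a\in U$ of the largest degree $k$, a $k$-element set $S$ with $a\in FS$, and neighborhoods $O_x$ as in \eqref{eq:move}. Each $O_x$ contains a fiber of $f$. Moving the points of $S$ into these fibers, we may assume that $f^{-1}(f(x))\subset O_x$ for all $x\in S$. Then $f|S$ is injective, so $b=Ff(a)$ has degree $k$.

Let $Ff(a')=b$ and $a'\in FS'$, where $|S'|=\deg a'$. Choose a section $\sigma$ of $f$ over the finite set $f(S\cup S')$ with $\sigma f|S=\id_S$. Then $F(\sigma f|S')(a')=F\sigma(b)=a\in U$. If $\sigma f$ glues two points of $S'$, then their common image lies in a non-trivial fiber of $f$, and so is not isolated by Lemma~\ref{l:maps}(4). Hence $\sigma f|S'$ is a limit of injections $S'\to X$. By (F1), $U$ contains an element of degree $|S'|$. Therefore
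$$k=\deg b\le|f(S')|\le|S'|\le k,$$
and $f|S'$ is injective. So there is a section $\sigma'$ of $f$ over $f(S\cup S')$ with $\sigma'f|S'=\id_{S'}$. Now $a'=F\sigma'(b)=F(\sigma'f|S)(a)$, and $\sigma'f(x)\in O_x$ for all $x\in S$. By \eqref{eq:move}, $a'\in U$.

\section{Proof of Theorems~\ref{t:indep} and \ref{t:test}}

For each non-empty $Z\in\T$, Lemma~\ref{l:fin} or Lemma~\ref{l:inf} gives a normal functor $F_Z$ that violates \cT{} at $Z$ and at no other member of $\T$. For non-empty $\mathcal S\subset\T\setminus\{\emptyset\}$ the countable product $F=\prod_{Z\in\mathcal S}F_Z$ is normal, as one checks coordinatewise. For a surjection $f$, the map $Ff$ is skeletal if and only if all the maps $F_Zf$, $Z\in\mathcal S$, are. For empty $\mathcal S$ take the identity functor. This proves Theorem~\ref{t:indep}.
\smallskip

We turn to Theorem~\ref{t:test}. Suppose that $\mathcal F$ violates (1) or (2) for some $n$, and let $F$ be the non-skeletal normal functor given for this $n$ by Lemma~\ref{l:fin} or Lemma~\ref{l:inf}, respectively. If $f\in\mathcal F$ is ramified, then $Ff$ is skeletal by that lemma. If $f$ is not ramified, then $Ff$ is skeletal by Theorem~\ref{t:irr} and Lemma~\ref{l:reduce} (this also follows from \cite[Theorem 6.1]{BKM}). So $\mathcal F$ is not a test class.

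Conversely, let $\mathcal F$ satisfy (1) and (2), and let a normal functor $F$ send all its members to skeletal maps. Take a ramified map $f:X\to Y$ in $\mathcal F$ with $|\dot Y|=n<\w$, and let $\tilde f$ be as in Lemma~\ref{l:abs}. By Theorem~\ref{t:irr}, the maps $F\pi_X$ and $F\pi_Y$ are irreducible. Since $F\pi_Y\circ F\tilde f=Ff\circ F\pi_X$, Lemma~\ref{l:maps}(2) shows that $F\tilde f$ is skeletal.

Write $EY=Z\oplus1$, where the added point has a non-trivial fiber under $\tilde f$. Splitting this fiber into two non-empty clopen sets, we get a surjection $g:EX\to Z\oplus2$ with $\tilde f=\two_Z\circ g$. By Lemma~\ref{l:maps}(1), $F\two_Z$ is skeletal. By Lemma~\ref{l:maps}(4), the zero-dimensional compactum $Z$ has exactly $n-1$ isolated points and is finite if and only if $Y$ is.

Thus (1) gives \cT{} for all non-empty finite spaces, and the empty space is covered because $F1$ is a singleton. Condition (2) gives the hypothesis of Lemma~\ref{l:transfer}, and hence \cT{} for the spaces $2^\w\oplus n$. By Corollary~\ref{c:main}, $F$ is skeletal.

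\section{Proof of Theorem~\ref{t:square}}\label{s:psquare}

Let $F$ be a finitely square-skeletal mec functor. Squares in which $p_X$ and $p_Y$ are identities show that $F$ sends surjections between finite spaces to skeletal maps. So it remains to treat infinite $Z\in\T$. Fix a surjection $p:Z\to A$ onto a finite space and a non-empty open set $W\subset F(A\oplus2)$. In the notation of Section~\ref{s:open}, we need to show that $N(p)$ has non-empty interior.

The interior $V$ of $F\two_A(W)$ is non-empty. We claim that
\begin{equation}\label{eq:sq}
r_1^{-1}(V)\subset N(r)\mbox{ for every surjection $r:B\to A$ with finite $B$.}
\end{equation}
As $N(r)$ is closed, it suffices to show that it meets each non-empty open set $O\subset r_1^{-1}(V)$. The interior $V'$ of $r_1(O)$ is a non-empty subset of $V$, so the open set $W'=W\cap(F\two_A)^{-1}(V')$ is non-empty. The square $\two_A\circ(r\oplus\id_2)=(r\oplus\id_1)\circ\two_B$ is bicommutative, so its image under $F$ is skeletal. Hence there is a non-empty open set $V''\subset F\two_A(W')\subset r_1(O)$ with
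$$r_1^{-1}(V'')\subset F\two_B(r_2^{-1}(W'))\subset N(r).$$
The set on the left meets $O$, which proves \eqref{eq:sq}.

For every finite $S\subset Z$ with $p(S)=A$, the inclusions \eqref{eq:sq} and \eqref{eq:N} give
$$p_1^{-1}(V)\cap F(S\oplus1)\subset N(p|S)\subset N(p).$$
By (F2), $N(p)$ contains the non-empty open set $p_1^{-1}(V)$. So $F$ satisfies \cT. The second assertion of the theorem follows from Corollary~\ref{c:main}.

\section{Examples and an open problem}\label{s:ex}

We first show that \cT{} does not imply \cI. The example also shows that the implication ``open $\Rightarrow$ skeletal'', proved for 1-mec functors in \cite[Corollary 1.2]{BKM}, fails for weakly normal ones. We use the fact that $\exp$ is open \cite[2.10.11]{TZ}, and hence skeletal.

\begin{example}\label{e:open}
There is a finitary open weakly normal functor $F$ such that $F\gamma$ is not skeletal.
\end{example}

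\begin{proof}
Let $\Delta_X$ be the diagonal of $X^2$ and put $\rho(K)=K\cup\Delta_X$ for $K\in\exp(X^2)$. On $GX=X\times\exp(X^2)$ put $(x,K)\sim(x,K')$ if $\rho(K)=\rho(K')$. This relation is closed and satisfies (S1) and (S2). It satisfies (S3) because a point of $K\setminus\rho(K')$ is separated from the compact set $\rho(K')$ by $p_\alpha\times p_\alpha$ for large $\alpha$. In the class of $(x,K)$, the pair $(x,\{(x,x)\}\cup\overline{K\setminus\Delta_X})$ has the smallest support. So the quotient $F$ is weakly normal, and it is clearly finitary.

We identify $FX$ with $X\times RX$, where $RX=\{K\in\exp(X^2):\Delta_X\subset K\}$. For a surjection $f:X\to Y$ we have $Ff=f\times Rf$, where $Rf(K)=(f\times f)(K)$. If $f$ is open and $U\subset RX$ is open, then so is
$$Rf(U)=RY\cap\exp(f\times f)\big(\rho^{-1}(U)\big).$$
Thus $F$ is open.

Write $2^\w=C_0\oplus C_1$ so that $\gamma$ glues $u\in C_0$ to $v\in C_1$. The set $U=\{K\in R(2^\w):K\subset C_0^2\cup C_1^2\}$ is non-empty and open. Choose $u_k\in C_0\setminus\{u\}$ and $v_k\in C_1\setminus\{v\}$ converging to $u$ and $v$. For each $K\in R\gamma(U)$ the sets $K\cup\{(\gamma(u_k),\gamma(v_k))\}$ converge to $K$ and lie outside $R\gamma(U)$. So $R\gamma(U)$ has empty interior, and $F\gamma$ is not skeletal.
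\end{proof}

Problems 12.6 and 12.8 of \cite{BKM} ask whether a finitary skeletal normal functor of finite degree must be open, and whether a (finitary) skeletal normal functor must preserve skeletal squares of surjections between (finite) compacta. Here the {\em degree} is the supremum of the cardinalities of supports. The answers are negative already in degree two.

\begin{example}\label{e:two}
There is a finitary skeletal normal functor of degree $2$ that is neither open nor finitely square-skeletal.
\end{example}

\begin{proof}
Let $GX=X^2\times2$, and let $FX$ be obtained by gluing the two copies of $X^2$ along their diagonals. By Lemma~\ref{l:quot}, $F$ is normal.

The quotient map $GY\to FY$ is skeletal. Indeed, let $D\subset GY$ be the closed set of glued points and let $O\subset GY$ be non-empty and open. If $O\not\subset D$, then $O\setminus D$ is a non-empty saturated open set. If $O\subset D$, then $O$ contains a point $(y,y,i)$ with $y\in\dot Y$, whose class is isolated in $FY$. Since $Gf$ is skeletal for each skeletal surjection $f$, Lemma~\ref{l:maps}(1) shows that $F$ is skeletal.

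Let $f:\II\times2\to\II$ be the projection. The set $(\II\times\{0\})\times(\II\times\{1\})\times\{0\}$ is open in $F(\II\times2)$. Its image is one copy of $\II^2$, which is not open in $F\II$. So $F$ is not open.

The two projections $2\times2\to2$ and the map $2\to1$ form a bicommutative square. No element of $F(2\times2)$ has the projections $[0,1,0]$ and $[0,1,1]$. So the image of this square is not bicommutative. As it consists of finite spaces, it is not skeletal.
\end{proof}

\begin{example}\label{e:dim}
There is a finitary weakly normal functor that preserves skeletal surjections between zero-dimensional compacta, but sends the open projection $\II\times2\to\II$ to a non-skeletal map.
\end{example}

\begin{proof}
Let $GX=X^2\oplus(X^2\times\exp X)$. Identify each pair $(x,y)$ with all triples $(x,y,K)$ such that $K$ is connected and contains $x$ and $y$. This is a congruence, and $(x,y)$ has the smallest support in its class. So the quotient $F$ is weakly normal.

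For zero-dimensional $Y$ the only identifications are $(y,y)\sim(y,y,\{y\})$. As in Example~\ref{e:two}, the map $GY\to FY$ is skeletal, and hence $Ff$ is skeletal for every skeletal surjection $f$ onto $Y$.

For $X=\II\times2$, the set $(\II\times\{0\})\times(\II\times\{1\})\subset X^2$ is open and saturated in $GX$. Its image in $F\II$ is $L=\{[x,y]:x,y\in\II\}$. Each point $[x,y]=[x,y,\II]$ is the limit of the points $[x,y,\{0,\frac1m,\dots,1\}]\notin L$. So $L$ has empty interior.
\end{proof}

Problem 12.10 of \cite{BKM} asks whether a mec functor preserving finite (1-)preimages preserves all (1-)preimages. Its two versions have opposite answers.

\begin{proposition}
Every mec functor preserving finite preimages preserves preimages. On the other hand, there is a finitary weakly normal 1-mec functor that does not preserve 1-preimages.
\end{proposition}

\begin{proof}
Let $F$ preserve finite preimages, let $f:X\to Y$ be a map, and let $A\subset Y$ be closed and non-empty. Let $q:Y\to Y/A$ collapse $A$ to a point $*$. If $Ff(a)\in FA$, then $F(qf)(a)\in F\{*\}$, and so $a\in F((qf)^{-1}(*))=F(f^{-1}(A))$. The reverse inclusion is obvious.

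For the second assertion let $GX=\exp X\times X^2$. Put $(K,x,y)\sim(K,x',y')$ if $(x,y)=(x',y')$, or $|K|=1$, or $K$ is connected, $x=y$ and $x'=y'$. This is a congruence. Every non-trivial class contains a triple $(K,x,x)$ with $x\in K$, so the quotient $F$ is weakly normal by Lemma~\ref{l:quot}.

Let $f:X\to Y$ map $f^{-1}(A)$ bijectively onto a finite set $A$, and let $Ff[K,x,y]\in FA$. Then $K\subset f^{-1}(A)$. If $|K|=1$, then $[K,x,y]\in FK$. Otherwise $f(K)$ is disconnected, which forces $f(x),f(y)\in A$. In both cases $[K,x,y]\in F(f^{-1}(A))$, so $F$ is 1-mec.

The map $\two_\II$ is bijective over $\II$. If $u,v$ are the isolated points of $\II\oplus2$, then $[\II,u,v]\notin F\II$, whereas $F\two_\II[\II,u,v]\in F\II$. So $F$ does not preserve 1-preimages.
\end{proof}

Corollary~\ref{c:main} and Theorem~\ref{t:zero} use countably many test maps, while condition \cI{} involves continuum many. We have not been able to decide whether this is unavoidable.

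\begin{problem}
Is there a countable family of irreducible maps that can replace the class of all irreducible maps between metrizable compacta in Theorem~\ref{t:main}?
\end{problem}

\end{document}
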